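\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\fra}{\mathfrak a}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The square root of a parabolic operator on $L^p(L^r)$:\\ the sharp regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be any non-empty open subset of $\RR^d$, $d\ge2$, and let $\LL=\partial+L$, where $\partial=\frac{\partial}{\partial t}$ and $L(t)=-\dv(A(x,t)\nabla_x)$ is subject to Dirichlet boundary conditions. We prove that
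\[ \|\sqrt{\LL}\,u\|_{L^p(0,\tau,L^r(\Omega))}\approx\|\sqrt\partial\,u\|_{L^p(0,\tau,L^r(\Omega))}+\|\sqrt L\,u\|_{L^p(0,\tau,L^r(\Omega))} \]
holds for all real elliptic matrices which are measurable in $x$ and $C^\alpha$ in $t$, $\alpha>0$, if and only if $\alpha\ge\frac12-\frac1r$. It holds for all real elliptic measurable matrices if and only if $p\le2$ and $r\le2$. For $r=2$, complex coefficients and general boundary conditions, we replace the condition $\alpha>\frac12$ in a theorem of Ouhabaz by $\alpha>0$.
\end{abstract}

\section{Introduction and the main results}

Let $\Omega\subset\RR^d$ be open and let $A(x,t)$ be a measurable matrix such that
\begin{equation}\label{ell}
{\rm Re}\,\langle A(x,t)\xi,\xi\rangle\ge\kappa|\xi|^2,\qquad |A(x,t)\xi|\le C_0|\xi|,\qquad \xi\in\CC^d,
\end{equation}
with $\kappa>0$. Given a closed space $V$ between $H^1_0(\Omega)$ and $H^1(\Omega)$, the form $\fra(t,u,v)=\int_\Omega A(x,t)\nabla u\cdot\overline{\nabla v}$ on $V$ defines an operator $L(t)$. Let $U(t,s)$, $s\le t$, be the propagator of $u'+L(t)u=0$ given by Lions' variational theory. We work on $X=L^p(0,\tau,L^r(\Omega))$, $1<p<\infty$, in one of two settings:
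\begin{itemize}
\item[(H)] $r=2$, $A$ is complex and $V$ is arbitrary;
\item[(D)] $1<r<\infty$, $A$ is real and $V=H^1_0(\Omega)$.
\end{itemize}
With $f=0$ for negative times, the formulas
\[ T(h)f(t)=f(t-h),\quad e^{-hL}f(t)=e^{-hL(t)}f(t),\quad S(h)f(t)=U(t,t-h)f(t-h) \]
define contraction semigroups on $X$. Their generators are denoted by $-\partial$, $-L$ and $-\LL$. Thus $\LL^{-1}f(t)=\int_0^tU(t,s)f(s)\,ds$, and $\LL$ is the maximal accretive realization of $\partial+L$ with zero initial value. The square root property on $X$ is the equality
\begin{equation}\label{K}\tag{$K_{p,r}$}
D(\sqrt\LL)=D(\sqrt\partial)\cap D(\sqrt L).
\end{equation}
Since $\LL$ and $\partial$ are invertible, it implies $\|\sqrt\LL\,u\|_X\approx\|\sqrt\partial\,u\|_X+\|\sqrt L\,u\|_X$ by the closed graph theorem.

For $0\le\alpha\le1$, the matrix $A$ is called $C^\alpha$ if $\|A(\cdot,t)-A(\cdot,s)\|_\infty\le M|t-s|^\alpha$. \emph{For $\alpha=0$ this imposes nothing: $A$ is merely measurable.} The form $\fra$ is called $C^\alpha$ if the same inequality holds for the norm of forms on $V$, and piecewise $C^\alpha$ if this is so on each interval of a finite partition of $(0,\tau)$. We shall also refer to the uniform elliptic square root property
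\begin{equation}\label{kato}
D(\sqrt{L(t)})=V,\qquad \|f\|_2+\|\sqrt{L(t)}f\|_2\approx\|f\|_V\quad\text{uniformly in }t.
\end{equation}
Our starting point is the following result of E.M. Ouhabaz \cite[Theorems 1.2, 1.3 and 4.1]{O}.

\begin{theorem}\label{thmO}
Assume \eqref{kato}. In the setting {\rm(H)}, $(K_{2,2})$ holds if $\fra$ is piecewise $C^\alpha$ with $\alpha>\frac12$, and $(K_{p,2})$ holds for all $p$ if $\fra$ is $C^\alpha$ with $\alpha>\frac12$. In the setting {\rm(D)}, \eqref{K} holds if $A$ is independent of $t$ and $r$ lies between $p$ and $p'$.
\end{theorem}

The case of time dependent coefficients and $r\ne2$ is raised in \cite{O} as an open problem. The proof of Theorem \ref{thmO} rests on maximal regularity \cite{HO}, which accounts for the exponent $\frac12$. For maximal regularity on $L^r$ under additional regularity in $x$, see \cite{Be} and the references there.

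More is known when $\Omega=\RR^d$ and the time interval is $\RR$. After the autonomous case \cite{Ny}, P. Auscher, M. Egert and K. Nystr\"om \cite{AEN} (see also \cite{AtEN}) proved for measurable coefficients that, on $L^2(\RR^{1+d})$,
\begin{equation}\label{aen}
D(\sqrt\LL)=H^{\frac12}(\RR,L^2(\RR^d))\cap L^2(\RR,H^1(\RR^d)).
\end{equation}
The norms are equivalent with constants depending only on $d,\kappa,C_0$. Recently K. Baadi, M. Egert and B. Kosmala \cite{BEK} extended one of the two inequalities, the bound for the parabolic Riesz transform, to $L^p(\RR^{1+d})$ for a range of $p\le2$. This range is $(1,2]$ for real coefficients.

Our main result solves the problem of \cite{O} in the setting (D). It covers all exponents and all open sets, and \eqref{kato} is not assumed.

\begin{theorem}\label{main}
Let $\Omega$ be a non-empty open subset of $\RR^d$, $d\ge2$, and $V=H^1_0(\Omega)$. Let $p,r\in(1,\infty)$ and $\alpha\in[0,1]$. Then \eqref{K} holds for every real $C^\alpha$ matrix which satisfies \eqref{ell} for some $\kappa,C_0$ if and only if
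\begin{equation}\label{cond}
\alpha\ge\frac12-\frac1r,\qquad\text{and in addition }p\le2\text{ when }\alpha=0.
\end{equation}
If \eqref{cond} fails, there is a real symmetric counter-example. If \eqref{cond} holds and $r\le2$, then $\|\nabla_xu\|_X\le C\|\sqrt\LL\,u\|_X$, and for $r=2$ one has $D(\sqrt\LL)=D(\sqrt\partial)\cap L^p(0,\tau,H^1_0(\Omega))$.
\end{theorem}

In particular, $C^{1/2}$ coefficients give \eqref{K} for all $p$ and $r$, and the critical exponent $\alpha=\frac12-\frac1r$ is admissible. For complex coefficients and general boundary conditions we prove the following.

\begin{theorem}\label{thmH}
In the setting {\rm(H)}, let $\alpha>0$. Suppose that $\fra$ is $C^\alpha$, or that $\fra$ is piecewise $C^\alpha$ and \eqref{kato} holds. Then $(K_{p,2})$ holds for every $p\in(1,\infty)$.
\end{theorem}

These two theorems contain Theorem \ref{thmO}. For $p=r=2$ we may insert the description of $D(\sqrt\partial)$ from \cite[Section 2]{O}. We find that
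\[ \|\sqrt\LL\,u\|_X\approx\|\nabla_xu\|_X+\|u\|_{H^{1/2}(0,\tau,L^2(\Omega))}+\Big(\int_0^\tau\|u(t)\|_2^2\,\frac{dt}t\Big)^{1/2} \]
holds under \eqref{kato} for piecewise $C^\alpha$ forms with any $\alpha>0$. In the setting (D) it holds under \eqref{ell} alone.

We do not use maximal regularity. The three domains in \eqref{K} are described by square functions, and these are compared by freezing the coefficients. The main difficulty is to sum the errors over all scales at the critical exponent, with no information on the boundary. For this we estimate the effect of the boundary by means of the Dirichlet Laplacian (Lemma \ref{cap}), and we use the holomorphic dependence of the propagator on $A$ (Lemma \ref{lip}). Lemma \ref{cap} also transfers \eqref{aen} to $\Omega$. No elliptic square root theorem on domains is needed. For that subject we refer to \cite{BEH}, and to the preprint \cite{BO}, where the Dirichlet case on arbitrary open sets was announced.

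We write $\|\cdot\|$ for the norm of $X$, and $a\lesssim b$ if $a\le Cb$ with an inessential constant $C$. Functions are extended by zero outside $\Omega$. For $G\in\{\partial,L,\LL\}$ we put $\|u\|_G=\|u\|+\|\sqrt G\,u\|$, with $\|u\|_G=\infty$ if $u\notin D(\sqrt G)$. The definitions above also make sense with $\RR$ in place of $(0,\tau)$. Apart from the piecewise case, Sections \ref{s2}--\ref{s4} apply to both intervals.

\section{Functional calculus and square functions}\label{s2}

In the setting (D), extend $A$ by the identity matrix and let $\tilde U$ be the propagator on $\RR^d$. We use the following classical facts (see \cite{Ar} and \cite[Chapters 4 and 6]{Ou}). One has $0\le U\le\tilde U$ and $\tilde U1=\tilde U^*1=1$. The kernels of $\tilde U(s+h,s)$, $e^{-hL(t)}$ and $hL(t)e^{-hL(t)}$ are bounded by $Ch^{-d/2}e^{-c|x-y|^2/h}$, with constants depending only on $d,\kappa,C_0$.

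Let $M_t$ and $M_x$ be the Hardy--Littlewood maximal operators in $t$ and in $x$. In the setting (D) we put $[f]=|f|$ and $\MM f=M_tM_x|f|$. In the setting (H) we put $[f](t)=\|f(t)\|_2$ and $\MM f=M_t[f]$. Set
\[ h_j=4^{-j},\qquad \tn{f_j}=\Big\|\Big(\sum_{j\ge0}4^j|f_j|^2\Big)^{1/2}\Big\|, \]
and write $\tn{f_j}_n$ if the sum is restricted to $j\le n$. The Fefferman--Stein inequality in mixed norms \cite{RdF} shows that
\begin{equation}\label{FS}
[g_j]\lesssim\MM f_j\ \text{ for all }j\quad\Longrightarrow\quad\tn{g_j}_n\lesssim\tn{f_j}_n,\qquad n\le\infty.
\end{equation}

The next lemma takes the place of \cite[Proposition 3.1]{O}. It needs no regularity in $t$.

\begin{lemma}\label{transf}
Let $g\in L^1(0,\infty)$ have a Fourier transform $m\in C^1(\RR\setminus\{0\})$. For $G\in\{\partial,L,\LL\}$, the operator $\int_0^\infty g(h)e^{-hG}dh$ on $X$ has norm $\lesssim\sup_{\xi\ne0}(|m(\xi)|+|\xi m'(\xi)|)$.
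\end{lemma}

\begin{proof}
By the vector-valued Mikhlin theorem, this supremum controls convolution with $g$ on $L^p(\RR,L^r(\mu))$, uniformly in the measure $\mu$. This settles $G=\partial$. For $G=L$ we apply, for fixed $t$, the transference principle for positive contraction semigroups \cite{CW}, or von Neumann's inequality in the setting (H).

For $G=\LL$ we may work on $\RR$, since the operator on $(0,\tau)$ is a compression of the one on $\RR$. Fix $\delta>0$ and $s\in[0,\delta)$, and let $t_n=s+n\delta$. The operator $W(f_n)=(U(t_n,t_{n-1})f_{n-1})$ is a contraction on $\ell^r(\ZZ,L^r(\Omega))$, positive in the setting (D). By the dilation theorem of \cite{AS}, or that of Sz.-Nagy in the setting (H), $W^n=QZ^nP$ for $n\ge0$. Here $P,Q$ are contractions and $Z$ is an invertible isometry of a space $L^r(\mu)$. With the coordinate injections $\iota_k$ and projections $\pi_n$ we get
\[ U(t_n,t_k)=(\pi_nQZ^n)(Z^{-k}P\iota_k),\qquad k\le n. \]
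Integrating in $s$, we see that the norm of $\sum_{n\ge0}c_nS(n\delta)$ on $X$ is at most the supremum over $\mu$ of the norm of convolution with $(c_n)$ on $\ell^p(\ZZ,L^r(\mu))$. Take $c_n=\int g(h)(1-|n-h/\delta|)_+dh$. Then this convolution is the compression of convolution with $g$ to step functions of mesh $\delta$. Finally, $\sum c_nS(n\delta)\to\int g(h)S(h)dh$ strongly as $\delta\to0$.
\end{proof}

Let $\phi\ge0$ have integral $1$ on $(0,\infty)$, with either $\phi\in C_c^\infty(1,2)$ or $\phi(\sigma)=e^{-\sigma}$. Put $\Phi_{-1}=0$ and, for $j\ge0$,
\begin{gather*}
\Phi_j=\int_0^\infty\phi(\sigma)e^{-\sigma h_jG}d\sigma,\\
\Lambda_j=\Phi_j-\Phi_{j-1},\qquad\Theta_j=\Phi_j+\Phi_{j-1},\qquad\Psi_j=\Phi_j^2+\Phi_{j-1}^2.
\end{gather*}
Each of these operators is dominated by $\MM$ in the sense of \eqref{FS}. Since $\Psi_j\Theta_j\Lambda_j=\Phi_j^4-\Phi_{j-1}^4$,
\begin{equation}\label{repr}
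u=\sum_{j\ge0}\Psi_j\Theta_j\Lambda_ju,\qquad u\in X.
\end{equation}

\begin{lemma}\label{sq}
For $G\in\{\partial,L,\LL\}$ we have $\|\sum_j\Psi_jf_j\|_G\lesssim\tn{f_j}$ and, for all $u\in X$,
\[ \|u\|_G\approx\|u\|+\tn{u-\Phi_ju}\approx\tn{\Lambda_ju}\approx\tn{\Theta_j\Lambda_ju}. \]
\end{lemma}

\begin{proof}
Let $\hat\phi$ be the Laplace transform of $\phi$ and $k(\sigma)=(\pi\sigma)^{-1/2}$. The functions $\psi(z)=z^{-1/2}(1-\hat\phi(z))$ and $\psi(z)=z^{1/2}\hat\phi(z)^2$ are the Laplace transforms of the integrable functions $k-k*\phi$ and $k*(\phi*\phi)'$. Both satisfy $|\psi(i\xi)|+|\xi\psi'(i\xi)|\lesssim\min(|\xi|,|\xi|^{-1})^{1/2}$. By Lemma \ref{transf}, the finite sums $\sum\pm\psi(h_jG)$ are uniformly bounded. Khintchine's inequality gives $\|(\sum|\psi(h_jG)f|^2)^{1/2}\|\lesssim\|f\|$, and the same estimate for the adjoints on $X'$.

The first choice of $\psi$ yields $\tn{u-\Phi_ju}\lesssim\|\sqrt Gu\|$. The second one yields the estimate for $\sum\Psi_jf_j$, by duality and the closedness of $\sqrt G$. With \eqref{repr} and \eqref{FS} we obtain
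\[ \|u\|_G\lesssim\tn{\Theta_j\Lambda_ju}\lesssim\tn{\Lambda_ju}\lesssim\|u\|+\tn{u-\Phi_ju}\lesssim\|u\|_G.\qedhere \]
\end{proof}

From now on $\phi\in C_c^\infty(1,2)$, and $\Phi_j,\Lambda_j,\Theta_j,\Psi_j$ refer to $G=\LL$. We compare $\Phi_j$ with the operators with frozen coefficients
\[ \Phi_j'=\int\phi(\sigma)e^{-\sigma h_jL}T(\sigma h_j)\,d\sigma,\qquad\Phi_j''=\int\phi(\sigma)T(\sigma h_j)e^{-\sigma h_jL}\,d\sigma. \]
For $u\in X$ let
\begin{gather*}
a_j=u-(1+h_jL)^{-1}u,\qquad b_j=u-(1+h_j\partial)^{-1}u,\qquad c_j=u-\Phi_ju,\\
Y_n=\|u\|+\tn{a_j}_n+\tn{b_j}_n,\qquad\mathcal E_n=\tn{(\Phi_j-\Phi_j')u}_n+\tn{(\Phi_j-\Phi_j'')u}_n.
\end{gather*}
By Lemma \ref{sq}, $\sup_nY_n\approx\|u\|_\partial+\|u\|_L$ and $\|u\|+\tn{c_j}\approx\|u\|_\LL$.

\begin{lemma}\label{freeze}
Uniformly in $n<\infty$ we have $\tn{c_j}_n\lesssim Y_n+\mathcal E_n$ and $Y_n\lesssim\|u\|+\tn{c_j}_n+\mathcal E_n$. In particular, \eqref{K} holds if, for some $\eta>0$ and all $u$ and $n$,
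\begin{equation}\label{goal}
\mathcal E_n\lesssim\|u\|+\sum_{k\le n}2^{(1-\eta)k}\|a_k\|.
\end{equation}
\end{lemma}

\begin{proof}
If $v=u-(1+hG)^{-1}u$, then
\begin{equation}\label{id}
u-e^{-\sigma hG}u=v-e^{-\sigma hG}v+\int_0^\sigma e^{-\theta hG}v\,d\theta.
\end{equation}
Write $h=h_j$, $P=e^{-\sigma hL}$ and $T=T(\sigma h)$, and note that $hLPu=(1+hL)Pa_j$. We have
\begin{align*}
u-\Phi_j'u&=\textstyle\int\phi\,\{(u-Pu)+P(u-Tu)\}\,d\sigma,\\
u-\Phi_j''u&=\textstyle\int\phi\,\{(u-Tu)+T(u-Pu)\}\,d\sigma,\\
hL\Phi_j'u&=\textstyle\int\phi\,\{hLPu-hLP(u-Tu)\}\,d\sigma,\\
h\partial\Phi_j''u&=\textstyle-\int\phi'\,\{(u-Tu)+T(u-Pu)\}\,d\sigma-\int\phi\,T\,hLPu\,d\sigma.
\end{align*}
The last line uses an integration by parts and $\int\phi'=0$. By \eqref{id}, each of these four functions satisfies $[\,\cdot\,]\lesssim\MM a_j+\MM b_j$. This gives the first inequality. Next, for $m\ge1$,
\[ a_{j+m}=\big(1-(1+h_{j+m}L)^{-1}\big)(u-\Phi_j'u)+4^{-m}(1+h_{j+m}L)^{-1}h_jL\Phi_j'u. \]
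The same formula holds for $b_{j+m}$ with $\partial$ and $\Phi_j''$. Hence
\[ Y_n\le C2^m\big(\|u\|+\tn{c_j}_n+\mathcal E_n\big)+C2^{-m}Y_n \]
with $C$ independent of $m$ and $n$. As $Y_n<\infty$, a large $m$ gives the second inequality.

Finally, $\|a_k\|\le\min(2\|u\|,2^{-k}Y_n)$. So \eqref{goal} implies $\mathcal E_n\le\varepsilon Y_n+C_\varepsilon\|u\|$ for every $\varepsilon>0$. We take $\varepsilon$ small and let $n\to\infty$.
\end{proof}

\section{$L^p(L^2)$-estimates}\label{s3}

Both functions in the definition of $\mathcal E_n$ have the form
\begin{equation}\label{err}
t\mapsto\int\phi(\sigma)E(t,t-\sigma h_j)\,u(t-\sigma h_j)\,d\sigma,
\end{equation}
where $E(t,s)=U(t,s)-e^{-(t-s)L(t')}$ and $t'$ is $t$ or $s$. Let $t-s\le2$, and let $\varepsilon$ be the oscillation of $\fra$ on $[s,t]$ in the norm of forms. The function $w(\theta)=U(\theta,s)f-e^{-(\theta-s)L(t')}f$ satisfies $w(s)=0$ and $w'+L(\theta)w=(L(t')-L(\theta))e^{-(\theta-s)L(t')}f$ in $V'$. The energy inequality gives
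\begin{equation}\label{energy}
\|E(t,s)f\|_2\lesssim\varepsilon\Big(\int_0^{t-s}\|e^{-\theta L(t')}f\|_V^2d\theta\Big)^{1/2}\lesssim\varepsilon\min\big(\|f\|_2,(t-s)^{1/2}\|f\|_V\big).
\end{equation}
In the last step it is applied to $e^{-\theta L(t')}f$ and to $e^{-\theta L(t')}f-f$.

We shall insert in \eqref{err} the telescoping sum
\begin{equation}\label{dec}
u=d_j'+\sum_{k=0}^je^{-h_kL}d_k,
\end{equation}
where $d_j'=u-e^{-h_jL}u$, $d_0=u$ and $d_k=u-e^{-3h_kL}u$ for $k\ge1$. By \eqref{id}, $\|d_j'\|\lesssim\|a_j\|$, and $\|d_k\|\lesssim\|a_k\|$ for $k\ge1$.

\begin{proof}[Proof of Theorem \ref{thmH}]
Let $\fra$ be $C^\alpha$. From \eqref{energy}, \eqref{dec} and $\|e^{-h_kL(s)}f\|_V\lesssim2^k\|f\|_2$ we get
\[ \mathcal E_n\lesssim\sum_{j\le n}h_j^\alpha\Big(2^j\|d_j'\|+\sum_{k\le j}2^k\|d_k\|\Big)\lesssim\|u\|+\sum_{k\le n}2^{(1-2\alpha)k}\|a_k\|. \]
This is \eqref{goal}.

In the piecewise case we use induction on the number of interior points $\tau_1<\dots<\tau_N$ of the partition. The pairs $(s,t)$ in \eqref{err} which lie in the same interval are treated as above. For the other pairs we use $\|E(t,s)u(s)\|_2\lesssim(t-s)^{1/2}\|u(s)\|_V$. After multiplication by $2^j$ and summation over $j$, they contribute at time $t$ at most a constant times
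\[ \sum_{i:\,\tau_i<t}\int_0^{\tau_i}\frac{\|u(s)\|_V}{t-s}\,ds. \]
By Hilbert's inequality, \eqref{goal} holds with the extra term $\|u\|_{L^p(0,\tau_N,V)}$ on the right. This term is $\lesssim\|u\|_L$ by \eqref{kato}. It is also $\lesssim\|u\|_\LL$, by the induction hypothesis and \eqref{kato}, because restriction to $(0,\tau_N)$ intertwines the semigroups $S$ of the two intervals. The two inequalities of Lemma \ref{freeze} now give $\|u\|_\LL\approx\|u\|_\partial+\|u\|_L$.
\end{proof}

\section{$L^p(L^r)$-estimates}\label{s4}

In the rest of the paper we are in the setting (D). Let $B$ be a real measurable matrix on $\RR^d\times(0,h)$ which satisfies \eqref{ell} with constants $\kappa/2$ and $2C_0$. We call $U=U_B(h,0)$ a \emph{propagator of duration $h$}, and $\tilde U$ denotes its counterpart on $\RR^d$. An operator on $\Omega$ acts on functions on $\RR^d$ through their restrictions. Put
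\[ \omega_j(x)=(1+4^j|x|^2)^{-d-2},\qquad\psi_j=\frac{\omega_j}{\int\omega_j},\qquad\Gamma_jf=2^{jd}\,\omega_j^3*|f|. \]
Then $\omega_j(x)\omega_j(y)\lesssim\omega_j(x+y)$, $|\nabla\omega_j|\lesssim2^j\omega_j$ and $|\Delta\omega_j|\lesssim4^j\omega_j$. If $\omega$ is a translate of $\omega_j$ and $a\in\RR$ is fixed, the Gaussian bound gives $\tilde U\omega^a+\tilde U^*\omega^a\lesssim\omega^a$ for durations at most $8h_j$.

\begin{lemma}\label{cap}
For $v\in H^1_0(\Omega)$ there are functions $F_j$ with $\sum_j\|F_j\|_2^2\lesssim\|\nabla v\|_2^2$ such that
\[ \Gamma_j(\tilde Uv-Uv)\le2^{-j}F_j \]
for every propagator of duration $h\le8h_j$.
\end{lemma}

\begin{proof}
Fix $j$ and $x_0$. Let $\omega=\omega_j(\cdot-x_0)$ and
\[ \delta(\varphi)=\|\omega-\varphi\|_{L^2(\RR^d)}^2+h_j\|\nabla(\omega-\varphi)\|_{L^2(\RR^d)}^2,\qquad\delta=\inf_{\varphi\in C_c^\infty(\Omega)}\delta(\varphi). \]
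The number $\delta$ is a weighted capacity of the complement of $\Omega$. We first show that
\begin{equation}\label{hit}
\int\omega^3\,(\tilde U-U)f\lesssim\delta\qquad\text{if }f\in L^2(\RR^d),\ 0\le f\le1/\omega.
\end{equation}

Take a real $\varphi\in C_c^\infty(\Omega)$ with support $K$. Let $z_n$ be the solution on $\RR^d$ of
\[ \partial_tz_n-\dv B\nabla z_n+n1_{K^c}z_n=0,\qquad z_n(0)=f. \]
Put $w(t)=\tilde U(t,0)f-z_n(t)$, $\mu=n1_{K^c}z_n\ge0$ and $m=\int_0^h\!\int\mu\,\omega^3<\infty$. Then $\partial_tw-\dv B\nabla w=\mu$, $w(0)=0$ and $0\le w\lesssim1/\omega$. Duhamel's formula gives $\int\omega^3w(t)\lesssim m$ for $t\le h$. Testing the equation with $\omega^4w$ and using Gronwall's lemma, we get
\[ \int\omega^4w(h)^2+\int_0^h\!\!\int\omega^4|\nabla w|^2\lesssim m. \]
Now we test with $\omega^2(\omega-\varphi)$. Since $\mu\varphi=0$,
\[ m=\int w(h)\,\omega^2(\omega-\varphi)+\int_0^h\!\!\int B\nabla w\cdot\nabla\big(\omega^2(\omega-\varphi)\big)\lesssim m^{1/2}\delta(\varphi)^{1/2}. \]
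Hence $\int\omega^3w(t)\lesssim\delta(\varphi)$, uniformly in $n$ and $t\le h$.

The sequence $z_n$ decreases to a function $z$. By the energy inequality, $\nabla z_n$ and $\sqrt n\,1_{K^c}z_n$ are bounded in $L^2((0,h)\times\RR^d)$, so $z=0$ off $K$. Let $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$, be equal to $1$ near $K$. Then $\chi z_n$ solves the Dirichlet problem in $\Omega$ with initial value $\chi f$ and right-hand side
\[ -\chi\mu-B\nabla z_n\cdot\nabla\chi-\dv(z_nB\nabla\chi). \]
The first term is non-positive, and the other two tend weakly to $0$ in $L^2(0,h,H^{-1}(\Omega))$. Therefore $z(t)\le U(t,0)f$ for a.e.\ $t$. Thus $\int\omega^3(\tilde U(t,0)-U(t,0))f\lesssim\delta(\varphi)$ for a.e.\ $t\le h$, and for $t=h$ by continuity. This proves \eqref{hit}.

We now express $\delta$ through the Dirichlet Laplacian $\Delta_\Omega$. Let $P_j=(1-h_j\Delta_\Omega)^{-1}$ and $\tilde P_j=(1-h_j\Delta)^{-1}$. The operator $\Pi_j=\tilde P_j-P_j$ is positivity preserving. Let $\omega'=(1-h_j\Delta)\omega$. Then $P_j\omega'$ is the orthogonal projection of $\omega$ onto $H^1_0(\Omega)$ for the norm which defines $\delta$. As $|\omega'|\lesssim\omega$,
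\[ \delta=\langle\Pi_j\omega',\omega'\rangle\lesssim\langle\Pi_j\omega,\omega\rangle. \]
The function $g_j=\psi_j*|v|$ satisfies $g_j(x_0)\,\omega\lesssim g_j\lesssim g_j(x_0)/\omega$. So \eqref{hit} gives
\[ \Gamma_j\big((\tilde U-U)g_j\big)(x_0)\lesssim2^{jd}g_j(x_0)\,\delta\lesssim2^{jd}\langle\Pi_jg_j,\omega\rangle\approx(\psi_j*\Pi_jg_j)(x_0). \]
Since $|(\tilde U-U)v|\le(\tilde U-U)g_j+\tilde U\big||v|-g_j\big|$, we may take
\[ F_j=C2^j\,\psi_j*\big(\Pi_jg_j+\big||v|-g_j\big|\big). \]
With $y=|v|\in H^1_0(\Omega)$ we have
\[ \|F_j\|_2\lesssim2^j\big(\|y-\psi_j*y\|_2+\|y-P_jy\|_2+\|y-\tilde P_jy\|_2\big). \]
The Fourier transform of $\psi_0$ is $1+O(|\xi|^2)$. Plancherel's theorem and the spectral theorem give $\sum\|F_j\|_2^2\lesssim\|\nabla y\|_2^2\le\|\nabla v\|_2^2$.
\end{proof}

Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$, and let $\|f\|_{q,Q}=(|Q|^{-1}\int_Q|f|^q)^{1/q}$. The point of the next lemma is that the exponent $q_1$ is larger than $2$.

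\begin{lemma}\label{osc}
There is $q_1>2$ with the following property. For $v\in H^1_0(\Omega)$ there is a function $F$ with $\|F\|_2\lesssim\|\nabla v\|_2$ such that $\|Uv-v\|_{q_1,Q}\le2^{-j}\inf_QF$ for all $j\ge0$, all $Q\in\mathcal D_j$ and all propagators of duration $h\in[h_j,2h_j]$.
\end{lemma}

\begin{proof}
Let $F_*=M_x|\nabla v|+\sup_iF_i$, so that $\|F_*\|_2\lesssim\|\nabla v\|_2$. Consider a propagator of duration at most $8h_i$, and let $c$ be the mean of $v$ on the ball $B(x,2^{-i})$. By $\tilde U1=1$ and Poincar\'e's inequality,
\[ \Gamma_i(\tilde Uv-v)(x)\lesssim\Gamma_i(v-c)(x)\lesssim2^{-i}M_x|\nabla v|(x). \]
The values of $\Gamma_if$ on a cube of $\mathcal D_i$ are comparable. Together with Lemma \ref{cap} this gives $\Gamma_i(Uv-v)\lesssim2^{-i}\beta_i$, where $\beta_i$ equals the mean of $F_*$ on each cube of $\mathcal D_i$.

Now let $h\in[h_j,2h_j]$ and $t_i=h-4^{j-i}h$ for $i\ge j$. In $L^2$ we have
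\[ U(h,0)v-v=\sum_{i\ge j}U(h,t_{i+1})\big(U(t_{i+1},t_i)v-v\big). \]
Since $h-t_{i+1}\approx h_i$, the Gaussian bound gives $|U(h,t_{i+1})f|\lesssim\Gamma_if$. Hence $|U(h,0)v-v|\lesssim\sum_{i\ge j}2^{-i}\beta_i$. Choose $1<q_0<2<q_1$ with $d(1/q_0-1/q_1)\le\frac12$. As $\beta_i$ is constant on the cubes of $\mathcal D_i$,
\[ \|\beta_i\|_{q_1,Q}\le2^{(i-j)/2}\|\beta_i\|_{q_0,Q}\le2^{(i-j)/2}\|F_*\|_{q_0,Q}. \]
We sum over $i$ and take $F=C(M_xF_*^{q_0})^{1/q_0}$.
\end{proof}

For an exponent $q$ and $x\in Q\in\mathcal D_j$ define
\[ \NN_jv(x)=\sup\frac{\|U_B(h,0)v-U_{B'}(h,0)v\|_{q,Q}}{\|B-B'\|_\infty}. \]
The supremum is over $h\in[h_j,2h_j]$ and all real $B\ne B'$ which satisfy \eqref{ell}.

\begin{lemma}\label{lip}
Let $2<\rho<\infty$ and $1<r\le\rho$. One can choose $q>\rho$ such that, for all $k\ge0$ and all $t$,
\[ \Big\|\sum_{j\ge k}2^{2j/\rho}\,\NN_j\big(e^{-h_kL(t)}f\big)\Big\|_r\lesssim2^{2k/\rho}\|f\|_r. \]
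\end{lemma}

\begin{proof}
We may suppose $q_1<\rho$. Choose $q>\rho$ and $\theta<1$ such that $\nu=\theta q_1/q>2/\rho$.

Suppose first that $f$ is supported in $R\in\mathcal D_k$ and $\|f\|_{1,R}=1$. Let $v=e^{-h_kL(t)}f$ and $\gamma(x)=e^{-2^k\dist(x,R)}$. The Gaussian bound gives $|v|+|Uv|\lesssim\gamma$ for durations at most $2h_k$. Also $\|\nabla v\|_2^2\lesssim4^k\|e^{-h_kL(t)/2}f\|_2^2\lesssim4^k|R|$. Let $j\ge k$ and $x\in Q\in\mathcal D_j$. By Lemma \ref{osc}, every propagator of duration $h\in[h_j,2h_j]$ satisfies
\begin{equation}\label{real}
\|Uv-v\|_{q,Q}\lesssim\delta:=\min\big(1,2^{-j}F(x)\big)^{q_1/q}\gamma(x)^{1-q_1/q}.
\end{equation}

Let $\varepsilon=\|B-B'\|_\infty$ and $B_z=B+z(B'-B)/\varepsilon$ for complex $z$ with $|z|\le\kappa/(2q)$. We claim that $y(s)=U_{B_z}(s,0)v$ satisfies $\|y(h)\|_{q,Q}\lesssim1$. This is the usual $L^q$-dissipativity computation (cf.\ \cite{CD}). Let $m=\min(|y|,n)^{q-2}$. Since $B$ is real,
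\[ {\rm Re}\,B\nabla y\cdot\overline{\nabla(my)}\ge\kappa m|\nabla y|^2,\qquad\text{and}\qquad|\nabla(my)|\le(q-1)m|\nabla y|. \]
So the first inequality holds for $B_z$ with $\kappa/2$ in place of $\kappa$. Let $\omega=\omega_j(\cdot-x)$ and $\Upsilon(a)=\int_0^a\min(b,n)^{q-2}b\,db$. Testing the equation with $\omega my$ gives
\[ \frac d{ds}\int\omega\,\Upsilon(|y|)\le C4^j\int\omega\,m|y|^2\le Cq\,4^j\int\omega\,\Upsilon(|y|). \]
By Gronwall's lemma and $n\to\infty$, $\int\omega|y(h)|^q\lesssim\int\omega|v|^q$. The claim follows.

The function $H(z)=U_{B_z}(h,0)v-U_B(h,0)v$ is holomorphic with values in $L^2$ and bounded in $L^q(Q)$. Hence it is holomorphic with values in $L^q(Q)$. We have $\|H\|_{q,Q}\lesssim1$ on the disc, and $\|H\|_{q,Q}\lesssim\delta$ on its real diameter by \eqref{real}. The two constants theorem in the two half-discs gives $\|H(z)\|_{q,Q}\lesssim\delta^\theta$ for $|z|\le\varepsilon_1$, where $\varepsilon_1>0$ depends only on $\theta,\kappa,q$. As $H(0)=0$, Schwarz's lemma gives
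\[ \|U_{B'}(h,0)v-U_B(h,0)v\|_{q,Q}\lesssim\varepsilon\delta^\theta \]
if $\varepsilon\le\varepsilon_1$. For $\varepsilon>\varepsilon_1$ this follows directly from \eqref{real}. Thus $\NN_jv\lesssim\min(1,2^{-j}F)^\nu\gamma^c$ with some $c>0$.

Since $\nu>2/\rho$, we can split the sum over $j$ at $2^j\approx F(x)$, as in Hedberg's inequality \cite{He}. We obtain $\sum_{j\ge k}2^{2j/\rho}\NN_jv\lesssim F^{2/\rho}\gamma^c$. For $R'\in\mathcal D_k$ we use $r\le\rho$ and $\|F\|_2^2\lesssim4^k|R'|$ to get
\[ \Big\|\sum_{j\ge k}2^{2j/\rho}\NN_jv\Big\|_{r,R'}\lesssim2^{2k/\rho}e^{-c2^k\dist(R,R')}. \]
For a general $f$, write $f=\sum_{R\in\mathcal D_k}1_Rf$. The lemma follows from the subadditivity of $\NN_j$, Young's inequality on $\ZZ^d$ and $\|f\|_{1,R}\le\|f\|_{r,R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency of \eqref{cond} for $\alpha>0$]
After decreasing $\alpha$ if necessary, we may assume that $\alpha<\frac12$. Define $\rho$ by $\frac1\rho=\frac12-\alpha$. Then $r\le\rho$ and $2^jh_j^\alpha=2^{2j/\rho}$. We insert \eqref{dec} in \eqref{err} and prove \eqref{goal}.

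The operator $E(t,s)$ has norm at most $2$ on $L^1$ and on $L^\infty$. By \eqref{energy} and interpolation, its norm on $L^r$ is $\lesssim2^{-\eta j}$ for $t-s\le2h_j$, with some $\eta>0$. So the terms $d_j'$ contribute at most $C\sum_{j\le n}2^{(1-\eta)j}\|a_j\|$ to $\mathcal E_n$.

Fix $k$, let $v=e^{-h_kL}d_k$, and let $e_j$ be the function \eqref{err} with $v$ in place of $u$. For $0\le g\in X'$ put $g^*=(M_xg^{q'})^{1/q'}$. If $h_j\le t-s\le2h_j$, H\"older's inequality on the cubes of $\mathcal D_j$ gives
\[ \int|E(t,s)v(s)|\,g(t)\,dx\lesssim h_j^\alpha\int\NN_j(v(s))\,g^*(t)\,dx. \]
We put $t=s+\sigma h_j$, integrate in $\sigma$ and $s$, and sum over $j$. This yields
\[ \iint\sum_{j\ge k}2^j|e_j|\,g\lesssim\iint\sum_{j\ge k}2^{2j/\rho}\NN_j(v(s))\,(M_tg^*)(s)\,dx\,ds\lesssim2^{2k/\rho}\|d_k\|\,\|g\|_{X'}, \]
by Lemma \ref{lip} and because $q'<r'$. The $\ell^1$-norm dominates the $\ell^2$-norm. Hence $d_k$ contributes at most $C2^{(1-2\alpha)k}\|d_k\|$ to $\mathcal E_n$, and \eqref{goal} follows.
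\end{proof}

\section{Measurable coefficients}

We write $\LL_A$ to indicate the coefficients, and $I$ for the identity matrix. Up to a reversal of time, $\LL_A^*$ is an operator of the same type.

\begin{proposition}\label{meas}
Let the time interval be $\RR$ and $p,r\in(1,2]$. Then $\|u\|_{\LL_A}\approx\|u\|_{\LL_B}$ for all real measurable $A,B$ which satisfy \eqref{ell}. The constants depend only on $p,r,d,\kappa,C_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $p=r=2$.} Let $\mathbf E=H^{1/2}(\RR,L^2(\Omega))\cap L^2(\RR,H^1_0(\Omega))$. We show that $\|u\|_{\LL_A}\approx\|u\|_{\mathbf E}$.

Let $u\in\mathbf E$, and let a tilde denote operators on $\RR^d$. By \eqref{aen}, Lemma \ref{sq} and \eqref{FS}, $\tn{\Theta_j\tilde\Lambda_ju}\lesssim\|u\|_{\mathbf E}$. The Gaussian bound gives $|\Theta_jf(t)|\lesssim\int_1^8\Gamma_j(f(t-\sigma h_j))\,d\sigma$. We apply Lemma \ref{cap} to $u(s)$ for each $s$ and obtain $\tn{\Theta_j(\Lambda_j-\tilde\Lambda_j)u}\lesssim\|\nabla_xu\|$. By Lemma \ref{sq}, $\|u\|_{\LL_A}\lesssim\|u\|_{\mathbf E}$. The same holds for $\LL_A^*$.

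The operator $1+\partial_t-\dv A\nabla$ is an isomorphism from $\mathbf E$ onto $\mathbf E'$, and $1+\LL_A$ is its part in $X$. This is Kaplan's argument \cite{Ka}: the form becomes coercive if the test function is multiplied by $1+\varepsilon H_t$, where $H_t$ is the Hilbert transform in time and $\varepsilon$ is small and of the proper sign. For $u\in D(\LL_A)$ and $v\in\mathbf E$ we have
\[ |\langle(1+\LL_A)u,v\rangle|\le\|u\|_{\LL_A}\|v\|_{\LL_A^*}\lesssim\|u\|_{\LL_A}\|v\|_{\mathbf E}. \]
Thus $\|u\|_{\mathbf E}\lesssim\|u\|_{\LL_A}$ on $D(\LL_A)$, which is a core for $\sqrt{\LL_A}$.

\emph{Step 2: an off-diagonal estimate.} In this step all norms are those of $L^2(\RR\times\Omega)$. Let $Z_{jk}=2^{j-k}\Lambda_j^A\Psi_k^B$, where the superscripts indicate the coefficients. By Step 1 and Lemma \ref{sq}, the matrix $(Z_{jk})$ is bounded on $\ell^2(L^2)$. Since $\|Z_{jk}\|\lesssim2^{j-k}$, its part $j\le k$ is bounded. Hence so is its part $j>k$. We claim that
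\begin{equation}\label{off}
\sum_{j>k}\|1_{\RR\times Q'}Z_{jk}f\|^2\lesssim e^{-c2^kD}\|f\|^2
\end{equation}
if $Q,Q'$ are cubes at distance $D\ge2^{-k}$ and $f$ is supported in $\RR\times Q$.

Let $v=\Psi_k^Bf$. Both $v$ and $h_k\LL_Bv$ have the form $\int_2^{16}g(\sigma)S(\sigma h_k)f\,d\sigma$ with bounded $g$. So their $L^2$-norms on $\{\dist(x,Q)>D/4\}$ are $\lesssim e^{-c2^kD}\|f\|$. By Caccioppoli's inequality, the same holds for $2^{-k}\nabla v$ on $\{\dist(x,Q)>D/3\}$. Take a function $0\le\chi(x)\le1$ with $|\nabla\chi|\lesssim2^k$, equal to $0$ for $\dist(x,Q)\le D/3$ and to $1$ for $\dist(x,Q)\ge D/2$. We test
\[ \partial_t(\chi v)=\chi\LL_Bv+\dv(\chi B\nabla v)-B\nabla v\cdot\nabla\chi \]
with $H_t(\chi v)$ and obtain $\|\chi v\|_{\mathbf E}\lesssim2^ke^{-c2^kD}\|f\|$. By Step 1, this bounds the contribution of $\chi v$ to \eqref{off}. For the remaining part the Gaussian bound gives $\|1_{\RR\times Q'}\Lambda_j^A((1-\chi)v)\|\lesssim e^{-c4^jD^2}\|f\|$. This proves \eqref{off}.

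\emph{Step 3: $p<2$.} Suppose first that $r<2$. Let $\|u\|_{\LL_B}<\infty$ and $f_k=2^k\Theta_k^B\Lambda_k^Bu$. By \eqref{repr}, $2^j\Lambda_j^Au=\sum_kZ_{jk}f_k$. We have to bound this sequence in $X(\ell^2)$ by $\tn{\Lambda_k^Bu}$. For the part $k\ge j$ this follows from $|Z_{jk}f_k|\lesssim2^{j-k}\MM\MM f_k$.

For the part $k<j$ we use duality. Let $(g_j)$ be a finite sequence of bounded functions with compact support. Put $g=(\sum|g_j|^2)^{1/2}$ and $y_k=\sum_{j>k}Z_{jk}^*g_j$. Let $\EE_n$ be the averaging operator over the dyadic boxes $J\times Q$ with $|J|=h_n$ and $Q\in\mathcal D_n$. On such a box the functions $y_k$, $k\ge n$, depend only on the values of the $g_j$ for times in the dilated interval $40J$. Split the $g_j$ according to the cubes $Q'\in\mathcal D_n$. Use the $\ell^2(L^2)$-bound if $Q'$ touches $Q$, and the dual of \eqref{off} otherwise. This gives
\[ \Big(\sum_{k\ge n}\|y_k\|_{L^2(J\times Q)}^2\Big)^{1/2}\lesssim\sum_{Q'\in\mathcal D_n}e^{-c2^n\dist(Q,Q')}\|g\|_{L^2(40J\times Q')}. \]
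Put
\[ m_k^2=\max_{0\le n\le k}\EE_n\sum_{i\ge n}|y_i|^2,\qquad s_k^2=\sum_{0\le i\le k}\EE_i|f_i|^2,\qquad s_{-1}=0. \]
We have shown that $m_\infty^2\lesssim\MM(g^2)$. The Gaussian bound gives $(\EE_k|f_k|^2)^{1/2}\lesssim2^k\MM\Lambda_k^Bu$, so that $\|s_\infty\|\lesssim\tn{\Lambda_k^Bu}$.

We now use the dyadic form of the duality of tent spaces \cite{CMS}, with the proof of Fefferman's inequality for martingales \cite{Ga}. The sequences $s_k$ and $m_k$ are increasing, and $s_k,m_k$ are constant on the boxes of generation $k$. With $0/0=0$ it follows that
\begin{align*}
\sum_k\iint\frac{m_k}{s_k}|f_k|^2&=\sum_k\iint m_k\frac{s_k^2-s_{k-1}^2}{s_k}\le2\iint m_\infty s_\infty,\\
\sum_k\iint\frac{s_k}{m_k}|y_k|^2&\le\sum_n\iint\frac{s_n-s_{n-1}}{m_n}\,\EE_n\sum_{k\ge n}|y_k|^2\le\iint m_\infty s_\infty.
\end{align*}
By the Cauchy--Schwarz inequality, and since $p',r'>2$,
\[ \sum_k|\langle f_k,y_k\rangle|\lesssim\iint m_\infty s_\infty\lesssim\tn{\Lambda_k^Bu}\,\|g\|_{X'}. \]
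Hence $\|u\|_{\LL_A}\lesssim\|u\|_{\LL_B}$, and the converse holds by symmetry.

If $r=2$, we repeat this argument with $|\cdot|$ replaced by the norm of $L^2(\Omega)$, with $\MM=M_t$, and with averages and integrals in time only. Then \eqref{off} is not needed.

\emph{Step 4: $p=2$ and $r<2$.} Let $R_{AB}=(1+\LL_A)^{1/2}(1+\LL_B)^{-1/2}$. For $f,g\in L^2(\RR\times\Omega)$ put $u=(1+\LL_I)^{-1/2}f$ and $v=(1+\LL_A^*)^{-1/2}g$. By Step 1, $u,v\in\mathbf E$. Comparing the forms of $\LL_A$ and $\LL_I$ on $\mathbf E$, we find
\[ \langle R_{AI}f,g\rangle=\langle f,(1+\LL_I^*)^{1/2}v\rangle+\iint(A-I)\nabla u\cdot\overline{\nabla v}. \]
Let $q>2$. Theorem \ref{thmH} for $\LL_I$ controls $\nabla u$ by $f$ in $L^q(L^2)$. Together with Step 3, it controls $(1+\LL_I^*)^{1/2}v$ and $\nabla v$ by $g$ in $L^{q'}(L^2)$. Hence $R_{AI}$ is bounded on $L^q(L^2)$ for $q>2$, and so for all $q\in(1,\infty)$. It is invertible for $q=2$.

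By Shneiberg's theorem (see \cite[Appendix A]{ABES}), invertibility on a complex interpolation scale persists near a given parameter, with consistent inverses and quantitative bounds. Thus $R_{AB}=R_{AI}R_{BI}^{-1}$ is bounded on $L^q(L^2)$ for $q>2$ close to $2$. Take $r_0\in(1,r)$, and define $\theta$ and $p_0$ by
\[ \frac1r=\frac{1-\theta}2+\frac\theta{r_0},\qquad\frac12=\frac{1-\theta}q+\frac\theta{p_0}. \]
For $q$ close to $2$ we have $1<p_0<2$, so $R_{AB}$ is bounded on $L^{p_0}(L^{r_0})$ by Step 3. By interpolation it is bounded on $L^2(L^r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency of \eqref{cond} for $\alpha=0$, and the last assertions]
Let $r\le2$, fix $t$, and consider the time independent matrix $B=A(\cdot,t)$ on the interval $\RR$. For $B$ and for $I$ we have $\mathcal E_n=0$ in Lemma \ref{freeze}. Apply this lemma and Proposition \ref{meas}, with $p=r$, to $u=\chi\otimes f$ with a fixed non-zero $\chi\in C_c^\infty(\RR)$. This shows that $\sqrt{L(t)}$ and $\sqrt{-\Delta_\Omega}$ have the same domain in $L^r(\Omega)$, with graph norms equivalent uniformly in $t$. So for every $p$, the space $D(\sqrt L)$ is the same as for $A=I$. The last assertions of the theorem follow from this and \eqref{K}, since $\|\nabla f\|_r\lesssim\|\sqrt{-\Delta_\Omega}f\|_r$ for $1<r\le2$ on every open set \cite[Section 7.7]{Ou}.

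Let also $p\le2$, and extend $A$ by $I$ to all times. The operator $(1+\LL_A)^{-1/2}=\int_0^\infty(\pi h)^{-1/2}e^{-h}S(h)\,dh$ commutes with restriction to $(-\infty,0)$, and it is injective on that interval too. So $f$ vanishes for $t<0$ if and only if $(1+\LL_A)^{-1/2}f$ does. Consequently, the domain of $\sqrt{\LL_A}$ on $(0,\tau)$ consists of the restrictions of those elements of its domain on $\RR$ which vanish for $t<0$. By Proposition \ref{meas}, it is the same as for $A=I$. Since \eqref{K} holds for $A=I$, it holds for $A$.
\end{proof}

\section{Counter-examples}

It remains to prove that \eqref{cond} is necessary. After a translation and a parabolic dilation, we may assume that $\tau$ is as large as we wish and that $\Omega$ contains as large a ball about $0$ as we wish.

\begin{lemma}\label{nec}
Suppose that \eqref{K} holds, and let $w\in X$ satisfy $\|w-S(h)w\|\lesssim h^{1/2}$ for $h>0$. Then $\|w-T(h)w\|\lesssim h^{1/2}\log(1/h)$ for $h<\frac12$.
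\end{lemma}

\begin{proof}
We have $\|\Lambda_kw\|\lesssim2^{-k}$. So the terms $w_k$ of the series \eqref{repr} for $w$ satisfy $\|w_k\|\lesssim2^{-k}$ and, by Lemma \ref{sq}, $\|w_k\|_\partial\lesssim\|w_k\|_\LL\lesssim1$. Hence $\|w_k-T(h)w_k\|\lesssim\min(2^{-k},h^{1/2})$. We sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: failure for $\alpha<\frac12-\frac1r$]
We add oscillations in time to Meyers' example \cite{Me}. Choose $\gamma>0$ with $\gamma+2\alpha+\frac2r<1$, and a real non-zero $\eta\in C_c^\infty(1,2)$. Let $(\varrho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane and let $e_\vartheta$ be the angular unit vector. For small $\varepsilon>0$ put
\begin{gather*}
m=\sum_{n\ge1}\eta(2^n\varrho)\sin(4^nt),\qquad y=\varrho^\gamma(1+\varepsilon\varrho^{2\alpha}m),\\
b=\frac{(\varrho\partial_\varrho)^2y-\varrho^2\partial_ty}y,\qquad A=I+(b-1)\,e_\vartheta\otimes e_\vartheta.
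\end{gather*}
The function $m$ vanishes for $\varrho\ge1$. It is bounded, and so is each of its derivatives with respect to $\varrho\partial_\varrho$ and $\varrho^2\partial_t$. Hence $b=\gamma^2$ for $\varrho\ge1$, while $|b-\gamma^2|\lesssim\varepsilon\varrho^{2\alpha}$ and $|\partial_tb|\lesssim\varrho^{2\alpha-2}$ for $\varrho<1$. So $A$ is real, symmetric and elliptic. It is $C^\alpha$, because
\[ |b(\varrho,t)-b(\varrho,s)|\lesssim\varrho^{2\alpha}\min(1,|t-s|\varrho^{-2})\le|t-s|^\alpha. \]

By the choice of $b$, the function $u=y\cos\vartheta$ solves $\partial_tu=\dv A\nabla u$ for $\varrho>0$. Since $|\nabla u|\lesssim\varrho^{\gamma-1}$, it is a weak solution across $\varrho=0$. Let $\chi=\chi_1(\varrho)\chi_2(t,x_3,\dots,x_d)$ belong to $C_c^\infty((0,\tau)\times\Omega)$, with $\chi_1=1$ on $[0,1]$ and $\chi_2=1$ on a unit cube. For $w=\chi u$, the function $\partial_tw-\dv A\nabla w$ is bounded and has compact support. Thus $w\in D(\LL)$, and $w$ satisfies the hypothesis of Lemma \ref{nec}. But for $h=\pi4^{-n}$ and $1<2^n\varrho<2$,
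\[ u(t)-u(t-h)=2\varepsilon\varrho^{\gamma+2\alpha}\eta(2^n\varrho)\sin(4^nt)\cos\vartheta. \]
So $\|w-T(h)w\|\gtrsim2^{-n(\gamma+2\alpha+2/r)}$ for large $n$. By Lemma \ref{nec}, \eqref{K} fails for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: failure for $\alpha=0$, $p>2$ and $r\le2$]
We construct a solution on the torus $(\RR/2\pi\ZZ)^2$ which passes a fixed fraction of a Fourier mode to a much higher mode, infinitely often in finite time. Identify $\RR^2$ with $\CC$ and let $\zeta=1+i\lambda$, where the integer $\lambda$ is so large that $|\zeta|^{1-2/p}>30$.

The field $\beta=(-\lambda\cos\lambda x_2,1)$ is divergence free. In the coordinates $y_1=x_1+\sin\lambda x_2$, $y_2=x_2$ we have $\beta\cdot\nabla=\partial/\partial y_2$. Hence, as $N\to\infty$,
\[ e^{N(\beta\cdot\nabla)^2}e^{ix_1}\longrightarrow J_0(1)\,e^{i(x_1+\sin\lambda x_2)}\quad\text{in }L^2. \]
Here $J_0,J_1$ denote the Bessel functions. The Fourier coefficient of the limit at $\zeta$ is $J_0(1)J_1(1)>0.33$. For fixed $N$, the operators $K=\exp(\delta\Delta+N(\beta\cdot\nabla)^2)$ converge strongly to $e^{N(\beta\cdot\nabla)^2}$ as $\delta\to0$, by the Trotter--Kato theorem. So we can fix $N$ and $\delta\le1$ such that the matrix of $K$ in the Fourier basis satisfies $|K(\zeta,1)|\ge\frac14$. This operator is the evolution over time $\delta$ for the symmetric matrix $A_0=I+(N/\delta)\,\beta\otimes\beta$.

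Let $k_n=|\zeta|^{-2n}$, let $O_n$ be the rotation $x\mapsto(\bar\zeta/|\zeta|)^nx$, and put $A_n(x)=O_n^TA_0(\bar\zeta^nx)O_n$. This matrix is periodic and has the same ellipticity constants as $A_0$. Its evolution $K_n$ over time $\delta k_n$ maps $f(\bar\zeta^n\cdot)$ to $(Kf)(\bar\zeta^n\cdot)$. Therefore $K_n(\zeta^{n+1},\zeta^n)=K(\zeta,1)$. If we use $A_n(\cdot+a)$ instead, a datum $f$ produces at $\zeta^{n+1}$ the Fourier coefficient
\[ \sum_{\xi\in\ZZ^2}K_n(\zeta^{n+1},\xi)\,e^{ia\cdot(\zeta^{n+1}-\xi)}\hat f(\xi). \]
This is a continuous function of $a$, and its maximum modulus dominates each of its Fourier coefficients. So for a suitable $a$ its modulus is at least $\frac14|\hat f(\zeta^n)|$.

We define $A$ and a solution $u$ inductively. Up to $t_0=1$ let $A=I$ and $u=e^{1-t}\cos x_1$. On $(t_n,t_n+2k_n)$ let $A=I$. On $(t_n+2k_n,t_{n+1})$, where $t_{n+1}=t_n+(2+\delta)k_n$, let $A$ be the translate of $A_n$ chosen as above for $f=u(t_n+2k_n)$. After the finite time $t_\infty=\lim t_n$ let $A=I$. Then $A$ is real, symmetric and elliptic, and $u$ is a bounded solution of finite energy. Moreover $|\hat u(t_n,\zeta^n)|\ge\frac12(4e^2)^{-n}\ge\frac12\,30^{-n}$. On $(t_n,t_n+2k_n)$ this coefficient is multiplied by $e^{-(t-t_n)/k_n}$. Hence
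\begin{equation}\label{low}
\|u(t)-u(t-k_n)\|_{L^1((0,2\pi)^2)}\gtrsim30^{-n},\qquad t_n+k_n<t<t_n+2k_n.
\end{equation}

Regard $u$ and $A$ as functions on $\RR^d$, where $A$ acts as the identity in the remaining directions. Let $w=\chi u$, with $\chi\in C_c^\infty((0,\tau)\times\Omega)$ equal to $1$ on $[1,t_\infty]\times[0,2\pi]^d$. Then $\partial_tw-\dv A\nabla w=f+\dv g$, where $f=u\partial_t\chi-A\nabla u\cdot\nabla\chi\in L^2(L^2)$ and $g=-uA\nabla\chi\in L^\infty(L^2)$. By the energy inequality, $\|(w-S(h)w)(t)\|_2\lesssim h^{1/2}$ uniformly in $t$. The same bound holds in $L^r$, by H\"older's inequality on a large ball and by the Gaussian bound outside it. So $w$ satisfies the hypothesis of Lemma \ref{nec}. If \eqref{K} were true, \eqref{low} would give $30^{-n}k_n^{1/p}\lesssim n\,k_n^{1/2}$ for all $n\ge1$. This contradicts $|\zeta|^{1-2/p}>30$.
\end{proof}

\begin{remark}
1- The assumption $d\ge2$ is used only in this section. For $r\ne2$ we make no claim about complex coefficients or other boundary conditions.\\
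2- Counter-examples to maximal regularity with complex measurable coefficients are given in \cite{BMV}. For the failure of $L^p$ gradient estimates with real measurable coefficients in one space dimension, see \cite{DL}.
\end{remark}

\end{document}
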